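\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Ot}{\widetilde{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dab}{\delta_{ab}}
\newcommand{\nnz}{\mathrm{nnz}}
\newcommand{\vol}{\mathrm{vol}}

\title{Effective Resistance Sketches by Rounding Down}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dwaraknath, Karmarkar and Sidford showed that a weighted expander with $n$ nodes and $m$ edges can be compressed, in time $\Ot(m\epsilon^{-1})$, to $\Ot(n\epsilon^{-1})$ bits that give any effective resistance within a factor $1\pm\epsilon$ in time $\Ot(1)$. We give a short, deterministic proof of this theorem. The algorithm is $\Ot(1)$ rounds of the integer recurrence $Y\leftarrow KI+\lfloor PY\rfloor$, where $P$ is the lazy random walk matrix and $K=\Ot(\epsilon^{-1})$. The analysis is one induction and one geometric series. It uses no linear system solver, hashing or concentration inequality, and the only result it quotes is Cheeger's inequality. We also give a short proof of the same authors' $\widetilde\Omega(n^2\epsilon^{-1/2})$ conditional lower bound for estimating all effective resistances. Our reduction is deterministic, which answers a question in their paper.
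\end{abstract}

\tableofcontents

\section{Introduction}

View a weighted, undirected graph $G$ as an electrical network whose conductances are the edge weights. The \emph{effective resistance} $r_G(a,b)$ is the voltage needed to drive a unit current from $a$ to $b$. These quantities determine commute times, the edge marginals of a random spanning tree, and the sampling probabilities of spectral sparsification \cite{SS11}. We study how quickly many of them can be approximated, using the formulations of Dwaraknath, Karmarkar and Sidford \cite{DKS23}. We write $x\approx_\epsilon y$ for $|x-y|\le\epsilon y$.

\paragraph{Algorithms.} There are two versions of the task.

\begin{definition}[Estimation problem]
The input is a weighted graph $G=(V,E,w)$, a set $S\subseteq V\times V$ and $\epsilon\in(0,1)$. The goal is to report, with high probability, a number $\tilde r_{ab}\approx_\epsilon r_G(a,b)$ for each $(a,b)\in S$.
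\end{definition}

\begin{definition}[Sketch]
A \emph{$(\mathcal T_{\rm s},\mathcal T_{\rm q},s)$ effective resistance sketch algorithm} spends time $O(\mathcal T_{\rm s})$ on $(G,\epsilon)$ and writes $O(s)$ bits. From these bits alone, a query $(a,b)$ is answered in time $O(\mathcal T_{\rm q})$ by a number that, with high probability, is $\approx_\epsilon r_G(a,b)$.
\end{definition}

The main theorem of \cite{DKS23} is a sketch for weighted expanders with construction time $\Ot(m\epsilon^{-1})$. Its proof combines an $\ell_1$ variance bound for CountSketch, median amplification, a mixing estimate and a nearly linear time Laplacian solver, whose error has to be followed through the other steps. We show that none of these is needed. It is enough to sum the random walk series and round down after each step.

\paragraph{Lower Bounds.} No truly subcubic algorithm for detecting a triangle is known that avoids fast matrix multiplication; see \cite{VW18}. Building on \cite{MNSUW18}, the authors of \cite{DKS23} derive from this a barrier of $\widetilde\Omega(n^2\epsilon^{-1/2})$ for the case $S=V\times V$. Their reduction is randomized, and they ask for a version that covers deterministic algorithms. We obtain one from a finite difference formula.

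\paragraph{Paper Organization.} Section~\ref{sec:results} states the results and Section~\ref{sec:related} credits the earlier ideas they use. Section~\ref{sec:prelim} fixes notation. The whole proof of the main theorem is in Section~\ref{sec:main}. The lower bound, which is independent of it, is in Section~\ref{sec:lower}.

\subsection{Our Results}\label{sec:results}

\paragraph{Algorithms.} Let $\vol(U)$ be the sum of the weighted degrees in $U\subseteq V$.

\begin{definition}[Expander]
The conductance of $G$ is
\[
\phi(G)=\min_{\emptyset\ne U\subsetneq V}\frac{\sum_{u\in U,\,v\notin U}w_{uv}}{\min\{\vol(U),\vol(V\setminus U)\}}.
\]
By \emph{expanders} we mean the graphs with $\phi(G)\ge\alpha$, for a given bound $\alpha=\widetilde\Omega(1)$. The positive edge weights are otherwise arbitrary.
\end{definition}

\begin{theorem}[Main theorem]\label{thm:main}
Expanders admit a deterministic $(\Ot(m\epsilon^{-1}),\Ot(1),\Ot(n\epsilon^{-1}))$ effective resistance sketch algorithm. Its answer is correct for every pair of vertices.
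\end{theorem}

This is \cite[Theorem 1]{DKS23} with the randomness removed. Querying each pair in $S$ gives the corresponding form of \cite[Theorem 2]{DKS23}.

\begin{theorem}\label{thm:est}
On expanders, the estimation problem can be solved deterministically in time $\Ot(m\epsilon^{-1}+|S|)$.
\end{theorem}

\begin{table}[ht]
\centering
\small
\begin{tabular}{llll}
\toprule
Source & Construction time & Weights & Method\\
\midrule
\cite{LS23} & $m+n\epsilon^{-2}$ & general & sampled walks\\
\cite{DKS23} & $m\epsilon^{-1}$ & general & CountSketch, Laplacian solver\\
\cite{YLLW25} & $\min\{m+n\epsilon^{-3/2},\sqrt{nm}\,\epsilon^{-1}\}$ & $\widetilde\Theta(1)$ & local push, sampled walks\\
Theorem~\ref{thm:main} & $m\epsilon^{-1}$ & general & rounding\\
\bottomrule
\end{tabular}
\caption{Sketches for expanders, up to polylogarithmic factors. All have size $\Ot(n\epsilon^{-1})$ and query time $\Ot(1)$. Only the last is deterministic.}
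\end{table}

\paragraph{Lower Bounds.} The next statement is \cite[Theorem 3]{DKS23} with a deterministic reduction.

\begin{theorem}\label{thm:lower}
Let $\gamma>0$, and suppose the estimation problem with $S=V\times V$ can be solved on expanders in time $\Ot(n^2\epsilon^{-1/2+\gamma})$. Then triangles in $n$-node graphs can be detected, with high probability, in time $\Ot(n^{3-2\gamma})$. If the first algorithm is deterministic, so is the second.
\end{theorem}

\subsection{Additional Related Work}\label{sec:related}

\paragraph{Where the ideas come from.} The proof of Theorem~\ref{thm:main} joins two known ideas. Li and Sachdeva \cite{LS23} saw that a resistance in an expander can be read from four entries of a random walk series, that additive accuracy in those entries suffices, and that few entries are large. Lemma~\ref{lem:series} is a form of their observation, and appears in essentially this form in \cite{YLLW25}. Sarl\'os, Bencz\'ur, Csalog\'any, Fogaras and R\'acz \cite{SBCFR06} computed all personalized PageRank vectors by rounding inside the dynamic program of Jeh and Widom \cite{JW03}. Lemma~\ref{lem:round} is their device, applied to a walk without damping. We prove both lemmas in full. Our contribution is to notice that together they prove the theorem; we know of no earlier proof along these lines.

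\paragraph{Comparison to \cite{LS23} and \cite{YLLW25}.} Sampling walks, as in \cite{LS23}, costs $\epsilon^{-2}$ per vertex and so does not give Theorem~\ref{thm:main} when $m\ll n\epsilon^{-1}$. Yang, Li, Liao and Wang \cite{YLLW25} reduce the variance with a local push phase. Their running time improves on Theorem~\ref{thm:main}, but they require unit weights, up to polylogarithmic factors. For such weights their push phase alone, run with a smaller threshold, would also reach $\Ot(m\epsilon^{-1})$. However, its analysis pays for scanning the neighbors of a vertex with that vertex's weighted degree, and this fails for general weights. Our recurrence needs no residual vectors or degree-dependent thresholds, and its cost bound ignores the weights.

\paragraph{Recent variants.} Later papers treat single pairs \cite{CWY26} and dynamic expanders \cite{PSYZ26}, both without weights, and an aggregate error guarantee on general graphs \cite{LY26}.

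\section{Preliminaries}\label{sec:prelim}

\paragraph{General notation.} We write $e_u$ for a standard basis vector, $\one$ for the all-ones vector, and $\dab=e_a-e_b$. The floor of a matrix is taken entry by entry.

\paragraph{Graphs.} Let $A$ be the weighted adjacency matrix, $d_u$ the weighted degree of $u$, and $D=\mathrm{diag}(d_u)$. The Laplacian is $L=D-A$, and $r_G(a,b)=\dab^\top L^\dagger\dab$ for connected $G$. Since $0\preceq L\preceq 2D$, the normalized Laplacian $N=D^{-1/2}LD^{-1/2}$ has its eigenvalues in $[0,2]$. For connected $G$ its kernel is spanned by $D^{1/2}\one$. The lazy random walk matrix
\[
P=\tfrac12(I+D^{-1}A)=D^{-1/2}(I-N/2)D^{1/2}
\]
is nonnegative, and each of its rows sums to $1$.

\paragraph{Runtimes and Space Complexities.} As in \cite{DKS23}, $\Ot(\cdot)$ hides factors polylogarithmic in $n$, $m$, $\epsilon^{-1}$ and the extreme weighted degrees. Time counts arithmetic operations and comparisons, and space counts bits. We take floors only of numbers bounded by $\Ot(\epsilon^{-1})$, which costs $\Ot(1)$ comparisons each.

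\section{Algorithmic Results}

\subsection{Our Approach}

Resistances can be read from the matrices
\[
Z_t=I+P+\dots+P^{t-1},\qquad\text{which satisfy}\qquad Z_0=0,\quad Z_{t+1}=I+PZ_t.
\]
These may be dense, but their rows are nonnegative and sum to $t$. Rounding down to multiples of $1/K$ therefore leaves at most $Kt$ entries in a row.

It matters that the recurrence multiplies by $P$ on the \emph{left}, so that row $u$ becomes an average of the rows of $u$ and its neighbors. An average never increases the largest error, whatever the weights are. It is also cheap, since each edge carries one sparse row in each direction.

\subsection{Technical Prerequisites}

We quote one result, which translates the definition of an expander into a spectral gap.

\begin{theorem}[Cheeger's inequality \cite{SJ89,Chung97}]\label{thm:cheeger}
For a connected weighted graph $G$, every nonzero eigenvalue of $N$ is at least $\phi(G)^2/2$.
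\end{theorem}

\subsection{Effective Resistance Sketches for Expanders}\label{sec:main}

Let $\lambda=\alpha^2/2$, so that the nonzero eigenvalues of $N$ lie in $[\lambda,2]$. Set
\[
T=\lceil 2\lambda^{-1}\ln(3/\epsilon)\rceil=\Ot(1),\qquad K=\lceil 3T/\epsilon\rceil=\Ot(\epsilon^{-1}).
\]

\begin{center}
\fbox{\begin{minipage}{0.92\linewidth}
\textbf{Sketch.} Starting from $Y_0=0$, compute
\[
Y_{t+1}=KI+\lfloor PY_t\rfloor\qquad(0\le t<T).
\]
Store $K$, the nonzero entries of $Y=Y_T$, and the numbers $1/d_u$.

\medskip
\textbf{Query.} Return $0$ if $a=b$, and otherwise
\[
\tilde r_{ab}=\frac1{2K}\,\dab^\top YD^{-1}\dab=\frac{Y_{aa}-Y_{ba}}{2Kd_a}+\frac{Y_{bb}-Y_{ab}}{2Kd_b}.
\]
\end{minipage}}
\end{center}

\begin{lemma}\label{lem:round}
Every entry of $KZ_t-Y_t$ lies in $[0,t]$. Each row of $Y_t$ consists of nonnegative integers with sum at most $Kt$, and so has at most $Kt$ nonzero entries.
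\end{lemma}

\begin{proof}
The first claim holds for $t=0$, and
\[
KZ_{t+1}-Y_{t+1}=P(KZ_t-Y_t)+\bigl(PY_t-\lfloor PY_t\rfloor\bigr).
\]
By induction, the entries of the first term are averages of numbers in $[0,t]$. Those of the second lie in $[0,1)$. This proves the first claim. The entries of $Y_t$ are nonnegative integers by construction, and they are at most those of $KZ_t$, whose rows sum to $Kt$.
\end{proof}

\begin{lemma}\label{lem:series}
For $a\ne b$, the resistance $r=r_G(a,b)$ satisfies
\[
r\ge\frac12\Bigl(\frac1{d_a}+\frac1{d_b}\Bigr)\qquad\text{and}\qquad \tfrac12\,\dab^\top Z_TD^{-1}\dab\approx_{\epsilon/3} r.
\]
\end{lemma}

\begin{proof}
The vector $y=D^{-1/2}\dab$ is orthogonal to $\ker N$. Let $y_i$ be its coordinates along orthonormal eigenvectors of $N$ with eigenvalues $\mu_i\in[\lambda,2]$. Since $x=D^{-1/2}N^\dagger y$ solves $Lx=\dab$,
\[
r=\dab^\top x=\sum_i\frac{y_i^2}{\mu_i}\ge\frac12\|y\|_2^2=\frac12\Bigl(\frac1{d_a}+\frac1{d_b}\Bigr).
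\]
Since $P^tD^{-1}=D^{-1/2}(I-N/2)^tD^{-1/2}$,
\[
\tfrac12\,\dab^\top Z_TD^{-1}\dab=\frac12\sum_i y_i^2\sum_{t=0}^{T-1}(1-\mu_i/2)^t=\sum_i\frac{y_i^2}{\mu_i}\bigl(1-(1-\mu_i/2)^T\bigr).
\]
Finally, $0\le(1-\mu_i/2)^T\le e^{-\lambda T/2}\le\epsilon/3$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:est}]
\emph{Accuracy.} Let $a\ne b$ and $r=r_G(a,b)$. By Lemma~\ref{lem:round}, any two entries of $KZ_T-Y$ differ by at most $T$. Hence
\begin{equation}\label{eq:err}
\Bigl|\tilde r_{ab}-\tfrac12\,\dab^\top Z_TD^{-1}\dab\Bigr|\le\frac{T}{2K}\Bigl(\frac1{d_a}+\frac1{d_b}\Bigr)\le\frac TK\,r\le\frac\epsilon3\,r,
\end{equation}
using the first part of Lemma~\ref{lem:series}. The second part now gives $\tilde r_{ab}\approx_{2\epsilon/3}r$. We store each $1/d_u$ to relative accuracy $1/K$, which takes $\Ot(1)$ bits. As the entries of $Y$ lie in $[0,KT]$, this moves $\tilde r_{ab}$ by at most the bound in \eqref{eq:err} once more. The total error is at most $\epsilon r$.

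\emph{Construction time.} Keep each row as a sorted list of its nonzero entries, of which there are at most $KT$. If $u$ has $\deg(u)$ neighbors, row $u$ of $PY_t$ is found by merging $\deg(u)+1$ such lists. A round therefore costs $\Ot(mKT)$, and all $T$ rounds cost $\Ot(mKT^2)=\Ot(m\epsilon^{-1})$.

\emph{Size and query time.} Store the at most $nKT$ triples $(u,v,Y_{uv})$ with $Y_{uv}\neq0$ in a sorted array. Each takes $O(\log(nKT))$ bits, so the sketch has $\Ot(n\epsilon^{-1})$ bits. A query makes four binary searches and takes time $\Ot(1)$. Making $|S|$ queries gives Theorem~\ref{thm:est}.
\end{proof}

\subsection{Extensions}

The two remarks here are not needed for the theorems.

\begin{remark}[Graphs with a small spectral gap]\label{rem:gap}
For general $\lambda$, the proof gives time $\Ot(m\lambda^{-3}\epsilon^{-1})$ and size $\Ot(n\lambda^{-2}\epsilon^{-1})$. One factor of $\lambda^{-1}$ can be saved in each.

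For the size, double $K$ and delete the entries of $Y$ smaller than $T$. At most $K$ entries remain in a row. The entries of $KZ_T-Y$ now lie in $[0,2T]$, so the error in \eqref{eq:err} is still at most $\epsilon r/3$.

For the time, note that the recurrence is monotone, so the entries of $Y_t$ never decrease. Row $v$ thus undergoes at most $KT$ entry changes in the whole run, and each affects $\deg(v)+1$ entries of $PY_t$. Updating only these takes total time $\Ot(mKT)$. This implementation is a form of backward push \cite{ABCHMT07,LG13}.

The resulting size $\Ot(n\lambda^{-1}\epsilon^{-1})$ matches \cite[Remark 1]{DKS23}. The resulting time $\Ot(m\lambda^{-2}\epsilon^{-1})$ exceeds the one given there by a factor $\lambda^{-1}$, which is $\Ot(1)$ on expanders.
\end{remark}

\begin{remark}[Diagonally dominant matrices]
Let $M$ be symmetric and diagonally dominant with positive diagonal $D$. Suppose the nonzero eigenvalues of $D^{-1/2}MD^{-1/2}$ are at least $\lambda=\widetilde\Omega(1)$. As in \cite[Theorem 7]{DKS23}, consider queries $x\perp\ker M$ with $\|x\|_1\|D^{-1}x\|_1\le c\|D^{-1/2}x\|_2^2$, where $c=\Ot(1)$.

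Run the recurrence with $P=I-\frac12D^{-1}M$ and $K=\lceil3cT/\epsilon\rceil$, rounding toward zero. The rows of $P$ have $\ell_1$ norm at most $1$. By induction, the rows of $Y_t$ have $\ell_1$ norm at most $Kt$, and the entries of $KZ_t-Y_t$ lie in $[-t,t]$. The proof of Lemma~\ref{lem:series} applies with $M,x$ in place of $L,\dab$, and \eqref{eq:err} becomes
\[
\frac1{2K}\bigl|x^\top(KZ_T-Y)D^{-1}x\bigr|\le\frac T{2K}\|x\|_1\|D^{-1}x\|_1\le\frac{cT}K\,x^\top M^\dagger x .
\]
So $\frac1{2K}x^\top YD^{-1}x\approx_\epsilon x^\top M^\dagger x$, with construction time $\Ot(\nnz(M)\epsilon^{-1})$ and size $\Ot(n\epsilon^{-1})$. A query reads $\nnz(x)^2$ entries. This agrees with the query time $\Ot(\nnz(x))$ stated in \cite{DKS23} when $x$ is $\Ot(1)$-sparse; we do not claim that bound for denser $x$.
\end{remark}

\section{Lower Bounds}\label{sec:lower}

\subsection{Our Approach}

\paragraph{Approach in prior work.} The reductions in \cite{MNSUW18,DKS23} embed the input graph as a small perturbation of the identity and read triangles from one term of a power series. The obstacle is the tail of the series. In \cite{DKS23} it is suppressed by a random tripartition, random signs and matrix concentration, and a further construction removes the negative entries.

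\paragraph{Our approach.} We keep the power series but cancel its tail. We add $t$ times the input graph to the complete graph, and extract the coefficient of $t^2$ in a resistance from $O(\log n)$ values of $t$. The coefficients below are the classical ones for central differences; see \cite{For98}.

\subsection{A Deterministic Reduction from Triangle Detection}

\begin{lemma}\label{lem:diff}
For $1\le j\le k$, let $t_j=j/(2k)$ and $c_j=\prod_{i\in\{1,\dots,k\}\setminus\{j\}} i^2/(i^2-j^2)$. Then $|c_j|\le2$, and
\[
\Bigl|1-\sum_{j=1}^k\frac{c_j}{1-t_j^2z}\Bigr|\le3^{-k}\qquad\text{for all }z\in[0,1].
\]
\end{lemma}

\begin{proof}
Factoring $i^2-j^2=(i-j)(i+j)$ gives $|c_j|=\frac{2(k!)^2}{(k-j)!\,(k+j)!}=2\binom{2k}{k+j}/\binom{2k}k\le2$. Next,
\[
1-\sum_{j=1}^k\frac{c_j}{1-t_j^2z}=\prod_{j=1}^k\frac{-t_j^2z}{1-t_j^2z},
\]
since both sides tend to $1$ at infinity and have the same simple poles $z=t_j^{-2}$ with the same residues. For $z\in[0,1]$ we have $0\le t_j^2z\le1/4$, so each factor has absolute value at most $1/3$.
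\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $G$ be a simple unweighted graph, not necessarily connected, with Laplacian $L$. Put $B=L/n$, so that $0\preceq B\preceq I$. If an edge $\{a,b\}$ lies in $\tau$ triangles, listing the entries of $L\dab$ gives
\begin{equation}\label{eq:tau}
n^2\,\dab^\top B^2\dab=\|L\dab\|_2^2=(d_a+1)^2+(d_b+1)^2+d_a+d_b-2-2\tau .
\end{equation}
It suffices to approximate this integer with error less than $1/2$ for every edge.

For $|t|\le1/2$, let $G_t$ be the complete graph on $V$ with weights $1+tA_{uv}\in[\frac12,\frac32]$. A set $U$ with $|U|\le n/2$ has cut weight at least $n|U|/4$ and volume at most $3n|U|/2$, so $\phi(G_t)\ge1/6$. On $\one^\perp$, the Laplacian of $G_t$ acts as $n(I+tB)$. Hence
\[
f(t):=n\,r_{G_t}(a,b)=\dab^\top(I+tB)^{-1}\dab\in[0,4].
\]
Using $\frac1{1+tx}+\frac1{1-tx}-2=\frac{2t^2x^2}{1-t^2x^2}$ and $\|\dab\|_2^2=2$, we obtain
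\[
F:=\sum_{j=1}^kc_j\,\frac{f(t_j)+f(-t_j)-4}{2t_j^2}=\dab^\top B^2\sum_{j=1}^kc_j\,(I-t_j^2B^2)^{-1}\dab .
\]
Lemma~\ref{lem:diff}, applied to each eigenvalue of $B^2$, gives $|F-\dab^\top B^2\dab|\le2\cdot3^{-k}$.

Run the assumed algorithm with accuracy $\epsilon$ on the $2k$ expanders $G_{\pm t_j}$. For all edges at once, this gives each $f(\pm t_j)$ to within $4\epsilon$, and hence $F$ to within $\sum_j8\epsilon/t_j^2\le64k^2\epsilon$. With
\[
k=\lceil\log_3(10n^2)\rceil,\qquad\epsilon=\frac1{320k^2n^2},
\]
we learn \eqref{eq:tau} to within $n^2(2\cdot3^{-k}+64k^2\epsilon)\le2/5$. Rounding recovers $\tau$ for every edge.

The $O(\log n)$ calls take time $\Ot(n^{3-2\gamma})$. The remaining work is $\Ot(n^2)$, which is no larger, because each call must write $n^2$ numbers. The reduction makes no random choices. If the calls are randomized, a union bound shows that all succeed with high probability.
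\end{proof}

\section{Conclusion}

The $\Ot(m\epsilon^{-1})$ sketch for weighted expanders follows from rounding down the random walk series, and the $\widetilde\Omega(n^2\epsilon^{-1/2})$ barrier follows from a finite difference formula. Neither needs randomness. Our algorithm depends polynomially on the inverse spectral gap, so it does not settle the question in \cite{DKS23} of reaching $\Ot(m\epsilon^{-1})$ on all graphs. It would also be interesting to match the running time of \cite{YLLW25} deterministically, or with arbitrary weights.

\begin{thebibliography}{99}

\bibitem{ABCHMT07} R.~Andersen, C.~Borgs, J.~Chayes, J.~Hopcroft, V.~Mirrokni and S.-H.~Teng. Local computation of PageRank contributions. In \emph{WAW}, 2007.

\bibitem{Chung97} F.~Chung. \emph{Spectral Graph Theory}. American Mathematical Society, 1997.

\bibitem{CWY26} G.~Cui, Z.~Wei and M.~Yang. Revisiting local push: faster algorithms and optimal query complexity for PageRank and effective resistance. arXiv:2609.12076, 2026.

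\bibitem{DKS23} R.~Dwaraknath, I.~Karmarkar and A.~Sidford. Towards optimal effective resistance estimation. arXiv:2306.14820, 2023. Statement numbers refer to the June 2023 version.

\bibitem{For98} B.~Fornberg. Calculation of weights in finite difference formulas. \emph{SIAM Review}, 40(3):685--691, 1998.

\bibitem{JW03} G.~Jeh and J.~Widom. Scaling personalized web search. In \emph{WWW}, 2003.

\bibitem{LS23} L.~Li and S.~Sachdeva. A new approach to estimating effective resistances and counting spanning trees in expander graphs. In \emph{SODA}, 2023. arXiv:2211.01468.

\bibitem{LY26} R.-H.~Li and Y.~Yang. An $m+n^{3/2}$ algorithm for counting spanning trees by $\ell_1$-regularized resistance. arXiv:2609.03574, 2026.

\bibitem{LG13} P.~Lofgren and A.~Goel. Personalized PageRank to a target node. arXiv:1304.4658, 2013.

\bibitem{MNSUW18} C.~Musco, P.~Netrapalli, A.~Sidford, S.~Ubaru and D.~P.~Woodruff. Spectrum approximation beyond fast matrix multiplication: algorithms and hardness. In \emph{ITCS}, 2018. arXiv:1704.04163.

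\bibitem{PSYZ26} R.~Peng, S.~Sachdeva, J.~Yang and Y.~Zhao. Fully dynamic random-walk quantities on undirected expanders and $\kappa$-uniform directed graphs. arXiv:2610.17712, 2026.

\bibitem{SBCFR06} T.~Sarl\'os, A.~A.~Bencz\'ur, K.~Csalog\'any, D.~Fogaras and B.~R\'acz. To randomize or not to randomize: space optimal summaries for hyperlink analysis. In \emph{WWW}, 2006.

\bibitem{SJ89} A.~Sinclair and M.~Jerrum. Approximate counting, uniform generation and rapidly mixing Markov chains. \emph{Information and Computation}, 82(1):93--133, 1989.

\bibitem{SS11} D.~A.~Spielman and N.~Srivastava. Graph sparsification by effective resistances. \emph{SIAM Journal on Computing}, 40(6):1913--1926, 2011.

\bibitem{VW18} V.~Vassilevska Williams and R.~Williams. Subcubic equivalences between path, matrix, and triangle problems. \emph{Journal of the ACM}, 65(5), 2018.

\bibitem{YLLW25} Y.~Yang, R.-H.~Li, M.~Liao and G.~Wang. Improved algorithms for effective resistance computation on graphs. In \emph{COLT}, 2025. arXiv:2507.04674.

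\end{thebibliography}

\end{document}
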